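\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conject}[thm]{Conjecture}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\crn}{cr}
\newcommand{\qS}{\mathsf{S}}
\newcommand{\qE}{\mathsf{E}}
\newcommand{\qN}{\mathsf{N}}
\newcommand{\qW}{\mathsf{W}}

\begin{document}

\title{Near-linear bounds on the number of touchings\\ in an intersecting family of pseudo-segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ Jordan arcs in the plane, any two of which have exactly one common point, and let $t$ be the number of faces of their arrangement in which some arc ends. We prove that the number of touchings is $O(n\log^c(t+1))$ for an absolute constant $c$, and that it is $O(n)$ if $t$ is at most a small power of $n$. The best previous bounds were $O(t^2n)$ and $O(n^{3/2})$. We also construct such families with $\Omega(n\log n/\log\log n)$ touchings. Thus the linear bound conjectured by Pach is false, but it holds up to a polylogarithmic factor.
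\end{abstract}

\medskip
\textbf{Keywords:} Combinatorial geometry, Tangencies, Pseudo-segments, Separators

\section{Introduction}

Counting touchings among curves is closely related to counting incidences. For example, the unit distance problem asks for the largest number of touchings among $n$ congruent circles. A recurring theme is that touchings become rare when every two curves are required to meet.

In this paper a \emph{curve} is a Jordan arc. Families of curves are finite and in general position: no point lies on three curves, and no curve passes through an endpoint of another. Two curves \emph{cross} at an isolated common point if their four branches alternate around it, and they \emph{touch} there otherwise. In a \emph{family of pseudo-segments} any two curves have at most one common point. The family is \emph{intersecting} if any two have exactly one.

Configurations with many point--line incidences give $n$ pseudo-segments with $\Omega(n^{4/3})$ touchings \cite{PS,AK26}, but many pairs of curves in these examples are disjoint. For pairwise intersecting closed curves, Pach, Rubin and Tardos \cite{PRT} proved that touchings form a vanishing fraction of all intersections, and Agarwal et al.~\cite{lenses} gave a linear bound for pairwise intersecting pseudo-circles. Pach proposed the following analogue for arcs (see \cite{GHK}).

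\begin{conject}\label{conj}
An intersecting family of $n$ pseudo-segments has $O(n)$ touchings.
\end{conject}

The \emph{faces} of a family $\cC$ are the components of the complement of the union of its curves. Every endpoint is surrounded by a single face, and we say that the curve \emph{ends} in that face. Let $t_\cC$ be the number of faces in which some curve ends. Gy\"orgyi, Hujter and Kisfaludi-Bak \cite{GHK} proved the bound $O(t_\cC^2n)$, which confirms the conjecture for bounded $t_\cC$. Ackerman and Keszegh \cite{AK24} confirmed it for $x$-monotone curves, and Fuladi and Saghafian \cite{FS} found the exact maximum for bi-infinite curves.

In the general case, a theorem of Keszegh and P\'alv\"olgyi \cite{KP} gives $O(n^{7/4})$, and Ackerman and Keszegh \cite{AK26} recently lowered this to $O(n^{3/2})$. We know of no better upper bound and of no earlier superlinear construction.

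\subsection{Our contribution}

Our main theorem replaces the factor $t_\cC^2$ of \cite{GHK} by a polylogarithmic one. All logarithms are binary.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that every intersecting family $\cC$ of $n$ pseudo-segments with $t_\cC=t$ has
\[O\bigl(n+\min\{n,t^c\}\log^c(t+1)\bigr)\]
touchings. In particular, it has $O(n\log^c(t+1))$ touchings.
\end{thm}

Since $t\le 2n$, this also improves the general bound $O(n^{3/2})$.

\begin{coroll}
An intersecting family $\cC$ of $n\ge2$ pseudo-segments has $O(n\log^cn)$ touchings. If $t_\cC\le n^{1/(2c)}$, then it has $O(n)$ touchings.
\end{coroll}

The dependence on $t$ cannot be removed, because Conjecture~\ref{conj} is false.

\begin{thm}\label{thm:lower}
For every large $n$ there is an intersecting family of $n$ pseudo-segments with $\Omega(n\log n/\log\log n)$ touchings.
\end{thm}

So the exponent of the logarithm in Theorem~\ref{thm:main} cannot be less than $1$. Our value of $c$ is large, and we do not determine the best one.

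The idea of the upper bound is as follows. We color the curves red and blue, and cut each into a bounded number of pieces lying in disks, so that no disk contains endpoints of both colors. At the cost of a polylogarithmic factor, all curves of one color follow the same itinerary, and red curves cross blue ones only at a bounded number of \emph{sites}. If one site carries many touchings, then we find a long sequence of red--blue pairs $(a_i,b_i)$ such that $a_i$ crosses $b_j$ at this site for all $i\ne j$, while $a_i$ crosses $b_i$ elsewhere. Many of these pairs use the same second site, and this turns out to contradict planarity.

\section{Proof of the main theorem}

We derive Theorem~\ref{thm:main} from a key lemma that does not involve $t$. The technical lemmas needed here are proved in Sections~\ref{sec:uniform}--\ref{sec:types}. Theorem~\ref{thm:lower} is proved independently in Section~\ref{sec:lower}.

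We work on the sphere and assume, as we may, that all curves are polygonal. The \emph{touching graph} has the curves as vertices and the touching pairs as edges. A \emph{red--blue graph} is a subgraph of it whose vertices are properly colored red and blue. The \emph{density} of a graph is its number of edges divided by its number of vertices. We use four known facts.

\begin{enumerate}
\item[(F1)] An intersecting family $\cC$ of $n$ pseudo-segments with $t_\cC\le2$ has $O(n)$ touchings \cite{GHK}.
\item[(F2)] An intersecting family of $n$ pseudo-segments has $O(n^{3/2})$ touchings \cite{AK26}. We only need the consequence that, for some absolute constant $s$, its touching graph contains no $K_{s,s}$. We fix this $s$.
\item[(F3)] If no two curves of a family cross, then its touching graph is planar. (Replace each touching by a short connecting edge and contract the curves.) Hence among any five curves of an intersecting family, two cross.
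\item[(F4)] Every graph $H$ on $v\ge2$ vertices has a partition into two parts of size at most $2v/3$ such that the number $w$ of edges between the parts satisfies $w^2=O\bigl(\crn(H)+\sum_x\deg(x)^2\bigr)$, where $\crn$ is the crossing number \cite{PSS}.
\end{enumerate}

\begin{lemma}\label{lem:key}
There is a constant $c_0$ such that every intersecting family of $n\ge2$ pseudo-segments has $O(n\log^{c_0}n)$ touchings.
\end{lemma}

\begin{proof}
Let $c_0$ be a large constant, let $n$ be large, and put $L=\log n+2$. Suppose that there are at least $2nL^{c_0}$ touchings. A random coloring gives a red--blue graph of density at least $L^{c_0}$. By Lemma~\ref{lem:uniform}, it has a subgraph of density at least $L^{c_0-c_1}$ whose vertices form a \emph{uniform} family (Definition~\ref{def:uniform}). In this family every red--blue crossing occurs at one of at most $108$ sites. Every red--blue touching either occurs at a site or is a touching of two chords.

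By Lemma~\ref{lem:chords}, touchings of two chords contribute only $O(L^4)$ to the density. After exchanging the colors and reflecting the picture if necessary, we obtain a subgraph $G_0$ of density $\Omega(L^{c_0-c_1})$ whose edges are all left touchings at one site $P$ with red rays.

Apply Lemma~\ref{lem:step} $433$ times, which is possible if $c_0$ is large enough. We get graphs $G_0\supseteq G_1\supseteq\dots\supseteq G_{433}$ and, for each $i\ge 1$, a red vertex $a_i$ and a blue vertex $b_i$ of $G_{i-1}$ that cross at a site other than $P$. Moreover, every red vertex of $G_i$ crosses $b_i$ at $P$, and every blue vertex of $G_i$ crosses $a_i$ at $P$. Thus $a_i$ crosses $b_j$ at $P$ if and only if $i\ne j$. In particular, these curves are distinct.

Five of the pairs $(a_i,b_i)$ cross at the same site $Q\neq P$, and by (F3) two of their red curves cross each other. These two pairs contradict Lemma~\ref{lem:conflict}.
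\end{proof}

As in \cite{GHK}, we now group the curves by their ends. The \emph{type} of a curve is the unordered pair of the (possibly equal) faces in which it ends.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at most $t^2$ types. Applying (F1) to each type, we see that there are $O(n)$ touchings between curves of equal type.

For every two distinct types, take a maximal matching among the touchings between them, and let $U$ be the set of all curves in these matchings. By Lemma~\ref{lem:types}, $|U|=O(t^4)$. Every touching between distinct types involves a curve of $U$.

Let $U'$ be the set of curves outside $U$ that touch at least $s$ curves of $U$. By (F2), $|U'|\le(s-1)\binom{|U|}{s}=O(t^{4s})$. The curves outside $U\cup U'$ take part in at most $sn$ touchings between distinct types. All remaining touchings are inside $U\cup U'$, which has $O(\min\{n,t^{4s}\})$ elements. Lemma~\ref{lem:key} applied to this subfamily proves the theorem with $c=\max\{c_0,4s\}$.
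\end{proof}

\section{Uniform families and their occurrence}\label{sec:uniform}

In this section and the next, the curves come from an intersecting family of $n$ pseudo-segments, $n$ is large, and $L=\log n+2$.

\subsection{Notations and definitions}

A \emph{disk} is a closed topological disk. A \emph{chord} of a disk $D$ is an arc in $D$ that meets $\partial D$ exactly in its two ends. A \emph{ray} is an arc in $D$ that meets $\partial D$ exactly in one end, its \emph{root}. The other end is its \emph{tip}. Two chords with at most one common point cross if and only if their ends alternate on $\partial D$.

If $K$ is a connected plane graph, then removing a thin open regular neighborhood of $K$ from the sphere leaves finitely many disjoint disks. We call this \emph{cutting along $K$}. Given disjoint disks, we open each boundary circle at a generic point and identify the resulting arcs with disjoint intervals of the real line. Boundary points are then real numbers.

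\begin{defn}[Uniform family]\label{def:uniform}
A family of directed red and blue curves, together with a finite set of disjoint disks, is \emph{uniform} if the following four conditions hold.
\begin{enumerate}
\item[(U1)] All endpoints and intersection points of the curves lie in the interiors of the disks. No disk contains endpoints of both colors.
\item[(U2)] For some $2\le q\le29$, every curve meets the union of the disks in $q$ disjoint subarcs, its \emph{pieces}. The first and the last piece are rays, and the others are chords. The $2q-2$ ends of pieces on the boundaries are the \emph{marks} of the curve. Pieces and marks are numbered along the curve.
\item[(U3)] The following data are the same for all pairs of a red curve $a$ and a blue curve $b$: the order on the real line of the $4q-4$ numbered marks of $a$ and $b$, and the set of pairs $(i,j)$ such that piece $i$ of $a$ and piece $j$ of $b$ lie in the same disk.
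\end{enumerate}
A pair $(i,j)$ in this set is a \emph{site} if one of the two pieces is a ray. By (U1) the other is a chord. The $i$th red pieces and the $j$th blue pieces all lie in one disk $D$, and we call them the rays and chords of the site. By (U3), the interval spanned by the roots of these rays contains no end of these chords. This arc of $\partial D$ is the \emph{base} of the site. For a chord $b$ of the site, its \emph{cap} $\cp(b)$ is the component of $D\setminus b$ that does not contain the base.
\begin{enumerate}
\item[(U4)] If some ray of a site crosses some chord of that site, then any two caps of the site intersect.
\end{enumerate}
\end{defn}

There are at most $4(q-2)\le108$ sites. A red and a blue curve cross or touch \emph{at a site} if their pieces at that site do. A ray crosses a chord of its site if and only if it has a point in the cap, and then it stays in the cap from the crossing to its tip.

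If a red chord crosses a blue chord, then by (U3) every red curve crosses every blue curve. So if there is at least one red--blue touching, then all red--blue crossings occur at sites.

A touching at a site is a \emph{left touching} if the chord lies on the left side of the ray as we travel from root to tip. Reflection exchanges the left touchings with the other ones.

\subsection{Finding uniform families in curve configurations}

We begin with a standard divide-and-conquer step. It is used in a similar way for semilinear graphs in \cite{BCSTT}.

\begin{lemma}\label{lem:compare}
Let $G$ be a bipartite graph of density $\delta$ on $N\ge2$ red and blue vertices, and let $f$ be a real function on the vertices. Then $G$ has a subgraph of density $\Omega(\delta/\log N)$ in which the sign ($+$, $-$ or $0$) of $f(a)-f(b)$ is the same for all red vertices $a$ and blue vertices $b$, adjacent or not.
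\end{lemma}

\begin{proof}
Replace the values of $f$ by their ranks, written with $\ell=\lceil\log N\rceil$ binary digits. Put the edges with equal values in one class. Classify the others by the first digit in which the values differ and by the color of the larger value. One of these $2\ell+1$ classes has density at least $\delta/(2\ell+1)$. Grouping its edges by their common value or common prefix splits it into vertex-disjoint subgraphs, each with a constant sign. Take the densest one.
\end{proof}

For bi-infinite $x$-monotone curves the next lemma is known with the sharp bound $O(N\log N)$ \cite{PS}, while the bound given for arbitrary chords in \cite{AK26,FS} is $O(N^{3/2})$.

\begin{lemma}\label{lem:chords}
A family of $N\ge2$ pseudo-segments, each of which is a chord of one of several disjoint disks, has $O(N\log^4N)$ touchings.
\end{lemma}

\begin{proof}
It suffices to consider one disk. Take a red--blue graph with at least half of the touchings. Apply Lemma~\ref{lem:compare} four times, comparing the smaller and larger red ends with the smaller and larger blue ends. It remains to show that the resulting graph has density at most $3$. If it has an edge, then no red and blue chord have alternating ends, and the boundary splits into an arc containing all red ends and an arc containing all blue ends.

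Suppose that a red chord $a'$ crosses a red chord $a$ between two points where blue chords touch $a$. These blue chords do not cross $a'$, so they lie on opposite sides of it. This is impossible, as all blue ends are on one side of $a'$. The same holds with the colors exchanged. Now trim each chord to a small neighborhood of the subarc spanned by its red--blue touchings, discarding the chords that have none. No two trimmed chords cross, so the graph is planar by (F3).
\end{proof}

Next we need a separator that meets \emph{every} curve a bounded number of times. It is an analogue of the fundamental cycle separator of Lipton and Tarjan \cite{LT}. The proof borrows the mod~$2$ filling argument behind Gromov's overlap theorem \cite{Gromov}.

\begin{lemma}\label{lem:separator}
Let $\cF$ be an intersecting family of $N\ge1$ pseudo-segments, with one endpoint of each curve selected. There are a subfamily $\cF_0$ with $1\le|\cF_0|\le7$ and a connected plane graph $K$, consisting of the curves of $\cF_0$ and of arcs disjoint from all other curves of $\cF$, such that every face of $K$ contains at most $N/2$ selected points.
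\end{lemma}

\begin{proof}
View the union of the curves as a simple plane graph with at least three vertices. Add edges, but no vertices, until it is a triangulation of the sphere. Fix $g\in\cF$ and a vertex $o$ on $g$. For an edge or a triangle $\sigma$, let $K_\sigma$ be the union of $g$, the curves through the vertices of $\sigma$, and the edges of $\sigma$. Each $K_\sigma$ has the required form. Suppose that each of them has a \emph{heavy} face, containing more than $N/2$ selected points. This face is unique.

For each vertex $x$, fix a path $W_x$ from $o$ to $x$ in the union of $g$ and a curve through $x$. We add sets of edges and sets of triangles modulo $2$. For an edge $e=xy$, the cycle $W_x+e+W_y$ is the boundary of exactly two sets of triangles, which are complementary. The cycle lies in $K_e$, so one of the two sets avoids the heavy face of $K_e$. Call this set $A_e$.

For a triangle $\tau$ with edges $e,e',e''$, the set $\{\tau\}+A_e+A_{e'}+A_{e''}$ has empty boundary, so it contains either all triangles or none. The heavy face of $K_\tau$ is not $\tau$, which contains no selected point in its interior, and it lies in the heavy faces of $K_e$, $K_{e'}$ and $K_{e''}$. A triangle in it belongs to none of the four summands. Therefore $\{\tau\}=A_e+A_{e'}+A_{e''}$. Summing over all $\tau$, we get the set of all triangles on the left, while every $A_e$ appears twice on the right. This is a contradiction.
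\end{proof}

\begin{lemma}\label{lem:uniform}
There is a constant $c_1$ such that every red--blue graph of density $\delta\ge L^{c_1}$ has a subgraph of density at least $\delta/L^{c_1}$ whose vertices form a uniform family for a suitable set of disks.
\end{lemma}

\begin{proof}
Direct the curves arbitrarily. Select the starting point of every curve and apply Lemma~\ref{lem:separator}. Discard $\cF_0$, group the other curves by the face containing their selected point, and recurse in each group. The recursion has at most $L$ levels, and the groups on one level are disjoint. Every edge is lost in some group, either because one of its curves is discarded or because its two selected points are separated.

So in some group, say with $N$ curves, at least $\delta N/L$ edges are lost. At most $7N$ of them involve discarded curves. Let $K_1$ be the separator of this group. Color its faces red and blue at random, and keep the undiscarded curves of the group whose selected point lies in a face of their own color. For some coloring the resulting subgraph has density at least $(\delta/L-7)/4$, and no face of $K_1$ contains selected points of both colors.

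Repeat this on the surviving subgraph for the other three ways of selecting the starting or the final point in each color. We obtain $K_2,K_3,K_4$ and a subgraph of density $\Omega(\delta/L^4)$. The graph $K=K_1\cup\dots\cup K_4$ is connected, because any two curves meet. It contains $r\le28$ curves, and each surviving curve meets $K$ exactly in its $r$ intersection points with them. Cutting along $K$ gives (U1) and (U2) with $q=r+1$.

By the pigeonhole principle, at the cost of a constant factor in the density, all red curves have their own marks in the same order, and so do all blue curves. Number the disks. Apply Lemma~\ref{lem:compare} to each pair of a red and a blue mark index, and to the disk numbers for each pair of a red and a blue piece index. These $O(1)$ applications give (U3).

Finally, consider a site with disk $D$ and base $\rho$. Each cap $\cp(b)$ meets the arc $\partial D\setminus\rho$ in an open interval $J_b$. If two such intervals are disjoint, then the chords do not cross and the caps are disjoint. The caps of the chords crossed by a ray $a$ all contain its tip. Hence their intervals intersect pairwise and have a common point $z_a$. If $a$ crosses no chord, choose $z_a$ arbitrarily on this arc.

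Apply Lemma~\ref{lem:compare} twice to compare $z_a$ with the two ends of $J_b$ along the arc. Afterwards $z_a\in J_b$ holds either for all pairs or for none. In the first case any two caps intersect, and in the second no ray of the site crosses a chord of the site. Doing this for every site gives (U4). In total the density has dropped by a factor $L^{O(1)}$.
\end{proof}

\section{Touchings and crossings at a site}\label{sec:site}

Throughout this section we work in a uniform family. When only one site is discussed, a curve and its piece at that site have the same name. We traverse rays from root to tip, and chords so that their caps are on the left. With these directions, a ray and a chord run the same way at a left touching.

Part (ii) of the next lemma adapts an observation of Ackerman and Keszegh on $x$-monotone curves \cite{AK26}: three suitably ordered touchings prevent two curves from crossing.

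\begin{lemma}\label{lem:order}
Suppose that, at some site, the ray $a$ has left touchings with the chords $b_1,\dots,b_r$ in this order.
\begin{enumerate}
\item[(i)] For every point $x$, the indices $i$ with $x\in\cp(b_i)$ are consecutive.
\item[(ii)] If $i<j$, and a ray $a'$ of the site has a left touching with $b_j$ at a point that follows $a\cap b_j$ on $b_j$, then $a'$ does not cross the chord $b_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the disk and $\rho$ the base. Fix $j$ and consider the disk $D_j=D\setminus\cp(b_j)$. For $i\ne j$ put $X_i=\cp(b_i)\cap D_j$. The ray $a$ touches both $b_i$ and $b_j$, so neither cap contains the other. Thus either the caps are disjoint or the chords cross once. In both cases $X_i$ is connected and contains a point of $\partial D_j\setminus\rho$. It is also disjoint from $a$.

The part of $a$ from its root to $p=a\cap b_j$ divides $D_j$ into a left and a right region. Since all touchings are left touchings, $X_i$ lies in the left region for $i<j$, and the rest of $a$ lies in the right region. Hence $X_l$ lies in the right region for $l>j$. So for $i<j<l$ we have $X_i\cap X_l=\emptyset$, that is, $\cp(b_i)\cap\cp(b_l)\subseteq\cp(b_j)$. This proves (i).

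For (ii), order the arc $\partial D_j\setminus\rho$ consistently with the direction of $b_j$. The points of $X_i$ on this arc precede $p$, and therefore precede $p'=a'\cap b_j$. In particular $p'\notin\cp(b_i)$, so the part of $a'$ from its root to $p'$ avoids $X_i$. This part also divides $D_j$ into two regions. The set $X_i$ lies in the left one, because it contains a boundary point preceding $p'$, and the rest of $a'$ lies in the right one. Thus $a'$ never enters $\cp(b_i)$.
\end{proof}

\begin{lemma}\label{lem:step}
There is a constant $C$ with the following property. Let $G$ be a red--blue graph of density $\delta\ge CL^8$ whose edges are left touchings at a site $P$ with red rays. Then $G$ has a red vertex $a_0$, a blue vertex $b_0$ and a subgraph $G'$ of density $\Omega(\delta/L^3)$ such that
\begin{enumerate}
\item the curves $a_0$ and $b_0$ cross, but not at $P$;
\item every red vertex of $G'$ crosses $b_0$ at $P$, and every blue vertex of $G'$ crosses $a_0$ at $P$.
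\end{enumerate}
\end{lemma}

\begin{proof}
Choose a subgraph $H$ of $G$, with $m$ edges and $v\ge2$ vertices, that maximizes $\mu=m/(v\log v)$. Then $m/v\ge\delta/L\ge CL^7$. If the vertices of $H$ are split into two parts of size at most $2v/3$, then the parts together span at most $\mu v\log(2v/3)$ edges. So the number of edges between them is at least
\begin{equation}\label{eq:cut}
\mu v\log(3/2)\ge \frac{m}{2L}.
\end{equation}
Degrees and neighbors below refer to $H$. Call two edges $ab$ and $a'b'$ of $H$ a \emph{convex pair} if $a\cap b\in\cp(b')$ and $a'\cap b'\in\cp(b)$.

\begin{claim}\label{claim:convex}
The number $Y$ of convex pairs is $\Omega(m^2/L^2)$.
\end{claim}

\begin{proof}
Let $k=\lceil C_1L^2\rceil$, where $C_1$ is a large constant and $C$ is large compared to $C_1$. Sample $k$ vertices of $H$ independently, each time choosing $x$ with probability $\deg(x)/(2m)$. Cut along the union of the sampled pieces and the boundary of the disk of $P$. Each unsampled piece falls into at most $k+1$ parts. All of these are chords of the new disks, except for the part of each ray that contains its tip. We call that part the \emph{stub} of the ray.

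Fix a ray $a$. List the pieces of $H$ that meet it, starting from the tip, and let $w_1,w_2,\dots$ be their degrees. The $j$th piece can meet the stub of $a$ only if none of the first $j$ is sampled. So the expected total degree of the pieces meeting the stub is at most
\[\sum_j w_j\Bigl(1-\frac{w_1+\dots+w_j}{2m}\Bigr)^k\le2m\int_0^1(1-x)^k\,dx\le\frac{2m}k.\]
The red degrees sum to $m$. Hence we can fix a sample for which
\begin{equation}\label{eq:stub}
\sum\deg(a)\deg(x)\le 2m^2/k,
\end{equation}
where the sum is over the unsampled rays $a$ and the other pieces $x$ meeting their stubs.

Let $H'$ have the same vertices as $H$, and keep only the edges whose touching point lies on a stub. A deleted edge either has a sampled vertex or is a touching of two new chords. By Lemma~\ref{lem:chords}, their number is $kv+O(kvL^4)\le m/(4L)$. So by \eqref{eq:cut}, every partition as in (F4) cuts at least $m/(4L)$ edges of $H'$.

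Now draw $H'$, ignoring isolated vertices. Put each red vertex at its tip, and each blue vertex next to a median of its $H'$-touching points. Draw the edge $ab$ close to the stub of $a$ up to the touching point, and from there close to $b$. Edges following the same piece run in parallel. Apart from $O(\sum_x\deg(x)^2)$ crossings between adjacent edges, crossings occur only near intersection points on stubs and near crossings of two blue chords. By \eqref{eq:stub} there are $O(m^2/k)$ crossings of the former kind.

Suppose that chords $b$ and $b'$ cross at $y$, that $h$ edges pass $y$ along $b$, and that $h'$ edges pass it along $b'$. By the choice of the median, $b$ has at least $h$ touching points on each side of $y$. So it has at least $h$ of them in $\cp(b')$. Likewise, $b'$ has at least $h'$ in $\cp(b)$. Thus the $hh'$ crossings near $y$ are matched by at least $hh'$ convex pairs with blue curves $b$ and $b'$.

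Since $\sum_x\deg(x)^2\le2mv$, (F4) gives $m^2/L^2=O(Y+m^2/k+mv)$. The last two terms are too small to account for the left side if $C_1$ and $C$ are large, and the claim follows.
\end{proof}

For an edge $e=ab$ of $H$, let $B_e$ consist of the $s$ neighbors of $a$ immediately preceding $b$ along $a$. Let $R_e$ consist of the $s$ neighbors of $b$ immediately following $a$ along $b$. If fewer than $s$ such neighbors exist, take all of them. An ordered convex pair $(e,f)$, with $e=ab$ and $f=a'b'$, is \emph{robust} if
\begin{enumerate}
\item[(a)] $|B_e|=s$, and $a'\cap b'$ lies in the cap of every chord of $B_e$;
\item[(b)] $|R_e|=s$, and every ray of $R_e$ touches $b$ inside $\cp(b')$.
\end{enumerate}
Fix $f$ and consider the edges $e$ forming a convex pair with it. By Lemma~\ref{lem:order}(i), at most $s$ of them at each red vertex violate (a). Since $b\cap\cp(b')$ is connected, at most $s$ of them at each blue vertex violate (b). So there are at least $2Y-svm=\Omega(m^2/L^2)$ robust pairs.

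Choose $e$ such that $(e,f)$ is robust for $\Omega(m/L^2)$ edges $f$, and let $G'$ be formed by these edges. Its density is $\Omega(m/(vL^2))=\Omega(\delta/L^3)$. By (F2), some curves $a_0\in R_e$ and $b_0\in B_e$ do not touch, so they cross. By Lemma~\ref{lem:order}(ii) they do not cross at $P$. For every edge $a'b'$ of $G'$, the ray $a'$ enters $\cp(b_0)$ by (a), and the ray $a_0$ enters $\cp(b')$ by (b). This gives the second property.
\end{proof}

The next lemma is the planarity obstruction that ends the proof of Lemma~\ref{lem:key}.

\begin{lemma}\label{lem:conflict}
Let $P$ be a site with red rays and let $Q$ be another site. Let $a,a'$ be red curves that cross each other, and let $b,b'$ be blue curves. If $a$ crosses $b'$ and $a'$ crosses $b$ at $P$, then the pairs $a,b$ and $a',b'$ cannot both cross at $Q$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
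\draw[gray!45,line width=2mm] (-1,-0.577)--(0,0)--(1,-0.577);
\draw (0,0) circle (2);
\draw[blue,thick] (150:2) node[left]{$b$}--(-30:2) node[right]{$b$};
\draw[blue,thick] (210:2) node[left]{$b'$}--(30:2) node[right]{$b'$};
\draw[red,thick] (240:2) node[below left]{$a$}--(-1,-0.15);
\draw[red,thick] (300:2) node[below right]{$a'$}--(1,-0.15);
\fill[red] (-1,-0.15) circle (1.5pt) (1,-0.15) circle (1.5pt);
\node at (0,-1.2){$\qS$};\node at (0,1.2){$\qN$};
\node at (-1.55,0.1){$\qW$};\node at (1.55,0.1){$\qE$};
\end{tikzpicture}
\caption{The four pieces at the site $P$. The arc $T_P$ is highlighted.}\label{fig:site}
\end{figure}

\begin{proof}
Suppose that they do. We first describe the picture at $P$ (Figure~\ref{fig:site}). The tip of $a$ lies in $\cp(b')\setminus\cp(b)$, and the tip of $a'$ lies in $\cp(b)\setminus\cp(b')$. So the caps are not nested, and by (U4) they intersect. Hence the two chords cross and divide the disk into four quadrants. Let $\qS$ contain the base, let $\qW$ contain the tip of $a$, let $\qE$ contain the tip of $a'$, and let $\qN$ be the fourth quadrant.

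Each chord has a first and a second end according to the numbering of the marks. By (U3), these occur in the same order on the real line for both chords. Moreover, no red mark lies between the two first ends, or between the two second ends. As the ends of the chords alternate, these two intervals are the boundary arcs of two opposite quadrants. The arc of $\qS$ does contain red marks. Therefore:
\begin{quote}
$(*)$ One of the boundary arcs of $\qW$ and $\qE$ joins the two first ends, and the other joins the two second ends. Neither contains a red mark.
\end{quote}
The same description applies at $Q$, with the appropriate change of roles. We distinguish three cases.

\smallskip
\emph{Case 1: $Q$ has red rays, and its chords are not those of $P$.} Then $b$ and $b'$ cross both at their pieces of $P$ and at their pieces of $Q$, which is impossible.

\smallskip
\emph{Case 2: $Q$ has red rays and the same chords as $P$.} Then $P$ and $Q$ use the two different rays of each red curve. By $(*)$, the base of $Q$ lies in $\qS$ or in $\qN$.

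Suppose that it lies in $\qS$. The $P$-ray of $a$ goes from $\qS$ to $\qW$, and its $Q$-ray goes from $\qS$ to $\qE$. They are disjoint, so along the boundary arc of $\qS$ the $P$-root of $a$ is closer to $\qW$ than its $Q$-root. For $a'$ we get the opposite order. So the cyclic order of the two roots and the first end of $b$ is different for $a$ and $a'$, contradicting (U3).

Suppose that it lies in $\qN$. Then both tips of $a$ lie in $\qW$, and both tips of $a'$ lie in $\qE$. All intersections of $a,a'$ with $b,b'$ are accounted for, so by $(*)$ the curve $a'$ avoids $\qW$ and the curve $a$ avoids $\qE$. Join the tips of $a$ inside $\qW$, and those of $a'$ inside $\qE$. We get two closed curves whose only common point is a crossing, which is impossible on the sphere.

\smallskip
\emph{Case 3: $Q$ has blue rays.} By (U1), the disks of $P$ and $Q$ are different. Let $T_P$ be the arc that follows $b'$ from $a\cap b'$ to $b\cap b'$, and then follows $b$ to $a'\cap b$. In the disk of $Q$, let $T_Q$ follow $a$ from $a\cap b$ to $a\cap a'$, and then follow $a'$ to $a'\cap b'$. Each of the four curves has a subarc that joins $T_P$ to $T_Q$ and meets them only at its ends. These four \emph{strands} are internally disjoint, since all six intersection points lie on $T_P\cup T_Q$. Contracting $T_P$ and $T_Q$ gives a plane graph with two vertices and four parallel edges. In such a graph, strands that are opposite in the cyclic order at one vertex are also opposite at the other.

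The red strands leave $T_P$ towards the roots. The blue strands both head for the first ends or both head for the second ends, according to whether the rays of $Q$ are first or last pieces. By $(*)$, they leave the disk through the two ends of the arc of $\qW$, or through the two ends of the arc of $\qE$. In both cases the cyclic order at $T_P$ is $a,a',b,b'$. In other words, each ray is opposite the chord that it does not cross at this site, so $b$ is opposite $a$. The same argument at $Q$ shows that $b$ is opposite $a'$, a contradiction.
\end{proof}

\section{Touchings between curves of different types}\label{sec:types}

\begin{lemma}\label{lem:types}
In an intersecting family of pseudo-segments, the touchings between two distinct types contain no matching of size $64s$.
\end{lemma}

\begin{proof}
Call the curves of one type red and those of the other blue, and suppose that there is such a matching. Place a small round disk in each face where these curves end. Extend the curves inside these faces to the boundaries of the disks, without creating intersections. Regard the ends of a curve $a$ as real numbers $a_1,a_2$, as in Section~\ref{sec:uniform}. For red $a$ and blue $b$, put $\chi(a,b)=1$ if they cross and $\chi(a,b)=0$ if they touch, and let
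\[\varphi(a,b)=\chi(a,b)+|\{(i,j):a_i<b_j\}|\pmod2.\]

Two red curves $a,a'$ can be joined into a closed curve by two straight chords of the disks, and so can two blue curves $b,b'$. A red and a blue joining chord cross if and only if the red end is the smaller one in an odd number of the four pairs of their ends. Two closed curves cross an even number of times, so
\[\varphi(a,b)+\varphi(a,b')+\varphi(a',b)+\varphi(a',b')=0\pmod 2.\]
Hence $\varphi(a,b)=f(a)+g(b)$ for some functions $f,g$ with values in $\mathbb Z_2$. Keep $16s$ edges of the matching with the same values of $f$ and $g$, and discard all other curves. Now $\varphi$ is constant on all red--blue pairs.

If the types share no face, then $\chi$ is constant as well. So all red--blue pairs touch, contradicting (F2). Otherwise the types share exactly one face $F$, and we may assume that each blue curve $b$ has exactly one end $\beta(b)$ in $F$. Only comparisons between ends in $F$ depend on the pair of curves. We claim that on some $2s$ edges of the matching we can choose an end $\alpha(a)$ of each red curve so that $\chi(a,b)$ is determined by, and changes with, the order of $\alpha(a)$ and $\beta(b)$.

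This is immediate if the red curves have one end in $F$. Suppose that both ends of each red curve $a$ are in $F$, and let $J(a)$ be the interval between them. Then $\chi(a,b)$ is determined by, and changes with, whether $\beta(b)\in J(a)$. Close each red curve by a chord. By parity, two crossing red curves have alternating ends, so their intervals intersect. By (F3), no five of the intervals are pairwise disjoint, so four points pierce all of them. Keep $4s$ edges whose intervals share a point $z$, and then $2s$ of these whose points $\beta(b)$ lie on the same side of $z$. Let $\alpha(a)$ be the end of $a$ on that side. This proves the claim.

By symmetry, assume that $a$ touches $b$ exactly when $\alpha(a)<\beta(b)$. Sort the $2s$ edges by increasing $\alpha$. The red curves of the first $s$ edges touch the blue curves of the last $s$ edges, contradicting (F2).
\end{proof}

\section{A family with a superlinear number of touchings}\label{sec:lower}

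We start from a known pattern of points and rectangles with many incidences (see \cite{Chazelle,BCSTT}). Turning incidences into touchings by a local change is also standard (see \cite{AK26}). The new point is that the curves can be continued around an annulus so that every other pair crosses exactly once.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k\ge d\ge2$. The red curves are indexed by the words $a=a_1\dots a_d$ over $\{0,\dots,k-1\}$. The blue curves are indexed by the words $b=u{*}w$, where $u,w$ are words over the same alphabet with $|u|+|w|=d-1$. Let $R_u$ be the set of red words beginning with $u$, and $B_u$ the set of blue words of the form $u{*}w$. Put
\[p(a)=(X(a),Y(a))=\Bigl(\sum_ja_jk^{d-j},\ \sum_ja_jk^{j-1}\Bigr).\]

Fix $b=u{*}w$. The $X$-values on $R_u$ are consecutive integers, and so are the $Y$-values of the red words ending with $w$. Extend the interval spanned by the latter by $1/(|w|+3)$ at both ends to get $J_b$. Extend the interval spanned by the former by $1/(|u|+3)$ at both ends, and shift it to the left by $\varepsilon$ times the midpoint of $J_b$, to get $I_b$. Here $\varepsilon>0$ is sufficiently small. The rectangle $I_b\times J_b$ contains exactly the $k$ points $p(ujw)$, and both of their coordinates increase with $j$.

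We say that $a$ is \emph{left} or \emph{right} of the rectangle of $b$ if $X(a)$ is left or right of $I_b$. If $X(a)\in I_b$, then $a$ is \emph{below}, \emph{inside} or \emph{above} the rectangle, according to the position of $Y(a)$. We draw the curves in three horizontal strips, stacked from bottom to top. Each of these five positions will produce exactly one intersection of $a$ and $b$.

\smallskip
\emph{The first strip} is $-1\le y\le k^d$. The blue curve $b$ goes vertically from the bottom of the strip to the lower left corner of its rectangle. It continues by straight segments through its $k$ points to the upper right corner, and then goes vertically to the top. The red curve $a$ starts at $p(a)$ and goes vertically to the top. So $a$ crosses $b$ once if it is below the rectangle, starts on $b$ if it is inside, and misses $b$ otherwise.

Consider two blue curves $b=u{*}w$ and $b'=u'{*}w'$. If neither of $u,u'$ is a prefix of the other, then $I_b$ and $I_{b'}$ are disjoint. If $u=u'$, then the curves are disjoint because the higher rectangle is shifted further to the left. If $u$ is a proper prefix of $u'$, then $I_{b'}$ lies in the interior of $I_b$, while $J_b$ is either disjoint from $J_{b'}$ or lies in its interior. The curves can meet only in $I_{b'}\times J_b$, which $b$ traverses from left to right and $b'$ from bottom to top. As $|u'|+|w|\ge d$, this box contains at most one point $p(a)$. If there is one, then both curves pass through it, and they are straight elsewhere in the box. If there is none, then both are straight in the box. In either case they cross exactly once.

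Exactly $d$ blue curves pass through $p(a)$, and they cross pairwise there. In a small disk around $p(a)$, replace them by a homeomorphic copy of $d$ tangent lines of a parabola. Let $a$ follow the parabola through the $d$ points of tangency and leave the disk above all the lines. Now $a$ touches these $d$ curves, and any two of them still cross once.

At the bottom of the strip, the blue curves appear from left to right in the order $\pi=\pi_\emptyset$. Here $\pi_u$ is empty for $|u|=d$, and otherwise
\[\pi_u=B_u,\ \pi_{u0},\ \pi_{u1},\ \dots,\ \pi_{u(k-1)},\]
with $B_u$ listed by decreasing height of the rectangles. At the top, the red curves are sorted by increasing $X$, and $a$ lies to the right of $b$ exactly if it is right of the rectangle of $b$.

In the other two strips we only specify a sequence of left-to-right orders. Between consecutive orders the curves are straight, so two curves cross there exactly if their relative order changes.

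\smallskip
\emph{In the second strip} we pass to the following order: first the red curves by decreasing $Y$, then the blue curves in the reverse of $\pi$. The blue curves end here. Two blue curves cross in this strip exactly if they did not cross in the first. A red curve crosses $b$ in this strip exactly if it is right of the rectangle of $b$.

\smallskip
\emph{In the third strip} the red curves end and new arcs for the blue curves start. We \emph{process} the empty word, where processing is defined recursively. When a word $u$ is processed, the curves of $R_u$ are consecutive and sorted by decreasing $Y$. If $|u|=d$, then the single curve of $R_u$ ends. Otherwise we do the following, leaving all other curves in place.
\begin{enumerate}
\item Start each $b\in B_u$ immediately to the left of the $k$ consecutive red curves that are inside its rectangle.
\item Rearrange $B_u\cup R_u$ into $B_u,R_{u(k-1)},\dots,R_{u0}$, keeping the order within each of these sets.
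\item For $j=k-1,\dots,0$ in turn, process $uj$, and then move $R_{u(j-1)},\dots,R_{u0}$ to the left across all blue curves started while processing $uj$.
\end{enumerate}
By induction, processing $u$ replaces the block $R_u$ by the block $\pi_u$. No two blue curves cross in this strip.

A curve $b\in B_u$ crosses, in step 2 for $u$, exactly the red curves above its rectangle. Its other crossings occur in step 3 for the proper prefixes $u'$ of $u$: if $u'j$ is a prefix of $u$, then $b$ crosses the curves of $R_{u'i}$ for all $i<j$. These are exactly the red curves left of its rectangle, each taken once.

Finally, let $a,a'$ be red with $X(a)<X(a')$. After the first strip, $a$ is to the left of $a'$. Their order can change only in the second strip and in step 2 for their longest common prefix. After that step, $a'$ is to the left of $a$. So they cross in exactly one of these two places.

\smallskip
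The top of the third strip carries only the blue curves, in the order $\pi$. Glue it to the bottom of the first strip, and embed the resulting annulus in the plane. Every curve is now a Jordan arc, and every two curves have exactly one common point. A small perturbation removes any multiple crossings. There are $k^d+dk^{d-1}\le2k^d$ curves and $dk^d$ touchings.

For large $n$, take $d=\lfloor\log n/(2\log\log n)\rfloor$ and $k=\lfloor(n/2)^{1/d}\rfloor$. Then $k\ge d$ and
\[\frac n2\ge k^d\ge\frac n2\Bigl(1+\frac1k\Bigr)^{-d}\ge\frac n6.\]
To reach exactly $n$ curves, add pairwise crossing, almost horizontal segments just below the top of the first strip, each crossing every earlier curve once. The family has at least $dn/6=\Omega(n\log n/\log\log n)$ touchings.
\end{proof}

\end{document}
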